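# Urysohn spaces without quantifier elimination, and a conjecture of Conant on hyperimaginaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant classified the theories of Urysohn spaces over countable distance monoids, assuming quantifier elimination. We remove this assumption, and also the assumption that the distances form a monoid. We describe all imaginaries, prove that all these theories are rosy, and determine exactly when they eliminate hyperimaginaries. Conant's conjectured criterion for the last property turns out to characterize elimination of *finitary* hyperimaginaries. The conjecture itself is false, even under quantifier elimination.

## 1. Introduction

A *distance monoid* is a commutative monoid with a translation-invariant total order whose least element is $0$. We write $\operatorname{Id}(R)$ for the set of idempotents of a distance monoid $R$.

Let $S\neq\{0\}$ be a countable subset of a distance monoid, with $0\in S$. The *Urysohn space* $U_S$ is the countable ultrahomogeneous metric space with distances in $S$ that embeds every finite metric space with distances in $S$. It exists exactly when $S$ satisfies the four-values condition [DLPS, C1]. In particular, it exists when $S$ is itself a distance monoid. We assume throughout that it exists. Let $T_S$ be its theory in the language of the relations $d(x,y)\le s$, for $s\in S$.

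### Previous results

For a distance monoid $R$, let $\operatorname{arch}(R)$ be the least $n$ such that
$$r_0+r_1+\dots+r_n=r_1+\dots+r_n\quad\text{whenever } r_0\le\dots\le r_n.$$
If there is no such $n$, put $\operatorname{arch}(R)=\omega$. The best general results I know of are the following.

**Fact 1.1 (Conant [C2]).** *Let $R$ be a countable distance monoid such that $T_R$ has quantifier elimination.*

(a) *$T_R$ does not have the finitary strong order property. It is stable iff $\operatorname{arch}(R)\le1$, and simple iff $\operatorname{arch}(R)\le 2$. For $n\ge3$, it has $\mathrm{SOP}_n$ iff $\operatorname{arch}(R)\ge n$.*

(b) *$T_R$ is supersimple iff it is simple and $\operatorname{Id}(R)$ is well-ordered. Its SU-rank is then the order type of the non-maximal idempotents.*

(c) *$T_R$ weakly eliminates imaginaries iff $R$ has no nonzero, non-maximal idempotent.*

Quantifier elimination can fail, and it is characterized in [C1]. Rosiness is obtained in [C3] when both quantifier elimination and weak elimination of imaginaries hold.

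Extending an example of Casanovas and Wagner [CW], Conant also gave a necessary condition for elimination of hyperimaginaries, called (H) below. He conjectured that it is sufficient, still assuming quantifier elimination [C2, §7].

### New results

A *cut* is a nonempty initial segment of $S$. Write ${\downarrow}s=\{x\in S:x\le s\}$. For cuts $I,J$ define
$$I\oplus J=\{s\in S: s\le i+j\text{ for some }i\in I,\ j\in J\}.$$
If $I\subseteq J$, define also
$$J:I=\{s\in S: I\oplus{\downarrow}s\subseteq J\}.$$
The *residuated hull* $\widehat S$ is the smallest set of cuts that contains $S$ and every ${\downarrow}s$ and is closed under these two operations. It is ordered by inclusion. We define $\operatorname{arch}(S)$ as above, using $\oplus$ on the cuts ${\downarrow}s$. This agrees with the earlier definition when $S$ is a monoid.

Call a distance monoid *residuated* if it has a greatest element $\infty$ and, whenever $r\le s$, there is a greatest $x$ with $r+x\le s$. We denote this $x$ by $s:r$.

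**Theorem A.** *If $D$ is a countable residuated distance monoid, then $T_D$ has quantifier elimination.*

*For every $S$, the hull $\widehat S$ is such a monoid. It consists exactly of the cuts $I$ for which the relation $d(x,y)\in I$ is $\emptyset$-definable in $U_S$. The expansion of $U_S$ by these relations is elementarily equivalent to $U_{\widehat S}$.*

**Theorem B.** *Let $S$ be arbitrary as above, and let $D=\widehat S$.*

1. *$T_S$ has neither the finitary strong order property nor the strict order property. It is stable iff $\operatorname{arch}(S)\le1$, and simple iff $\operatorname{arch}(S)\le2$. For $n\ge 3$, it has $\mathrm{SOP}_n$ iff $\operatorname{arch}(S)\ge n$.*
2. *$T_S$ is supersimple iff it is simple and $\operatorname{Id}(D)$ is well-ordered. Its SU-rank is then the order type of $\operatorname{Id}(D)\setminus\{\infty\}$.*
3. *Every imaginary $e$ is definable over finitely many balls that have radii in $\operatorname{Id}(D)$ and are algebraic over $e$. The theory weakly eliminates imaginaries iff $\operatorname{Id}(D)=\{0,\infty\}$.*
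4. *$T_S$ is rosy, and thorn-independence is algebraic independence in $T_S^{\mathrm{eq}}$. If $\operatorname{Id}(D)$ is well-ordered, the thorn U-rank of the unique $1$-type is the order type of $\operatorname{Id}(D)\setminus\{\infty\}$. Otherwise this rank is not an ordinal.*

The hull is needed here. Both Fact 1.1(c) and the rank formula in Fact 1.1(b) are false without quantifier elimination (Examples 2.4).

For residuated $D$, let $D^*\supseteq D$ be the monoid of distances in a saturated model of $T_D$, recalled in §3. Conant's condition, written $\operatorname{heq}=\emptyset$ in [C2], is:

> **(H)** Every idempotent of $D^*$ is an infimum of idempotents of $D$.

A *subdivision* in $D$ is a family $(r_\eta)_{\eta\in2^{<\omega}}$ of elements of $D$ with $r_{\eta0}+r_{\eta1}\le r_\eta$ for all $\eta$. Put
$$s_n=\sum_{|\eta|=n}r_\eta,\qquad m_n=\min_{|\eta|=n}r_\eta .$$
Then $s_{n+1}\le s_n\le r_\emptyset$ and $2m_{n+1}\le m_n$. The subdivision is *rigid* if
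$$s_n+\varepsilon>r_\emptyset\quad\text{for every $n$ and every }\varepsilon\in\operatorname{Id}(D)\text{ with }\varepsilon\ge m_n .$$

**Theorem C.** *Let $D=\widehat S$.*

1. *$T_S$ eliminates finitary hyperimaginaries iff $D$ satisfies (H).*
2. *$T_S$ eliminates all hyperimaginaries iff $D$ has no rigid subdivision.*
3. *There is a countable residuated distance monoid that satisfies (H) and has a rigid subdivision. Hence Conant's conjecture is false.*

The conjecture does hold when $\operatorname{arch}(S)<\omega$, and when $\operatorname{Id}(D)$ is well-ordered (Corollary 7.1).

**Sources of ideas.** Parts 1 and 2 of Theorem B come from applying Fact 1.1 to the hull. Section 4 adapts Uspenskij's use of greatest idempotents in the Roelcke compactification of the isometry group of the Urysohn sphere [U]. The coding of finite orbits in Proposition 6.1 is standard; compare [LP]. Densely indexed tuples are a known source of non-eliminable hyperimaginaries in theories with the strict order property [A2]. Here we use them in theories without it.

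## 2. The residuated hull

Universality and ultrahomogeneity give the following *extension property*. Suppose that $a_1,\dots,a_n\in U_S$ and $s_1,\dots,s_n\in S$ satisfy
$$d(a_i,a_j)\le s_i+s_j\quad\text{and}\quad s_i\le s_j+d(a_i,a_j)\qquad\text{for all }i,j.$$
Then some $x\in U_S$ has $d(x,a_i)=s_i$ for all $i$.

Write $P_I$ for the relation $d(x,y)\in I$.

**Lemma 2.1.** *$P_I\circ P_J=P_{I\oplus J}$. The cuts form a residuated distance monoid, with residual $J:I$.*

*Proof.* The inclusion $\subseteq$ is the triangle inequality. Conversely, suppose $d(x,y)\le r+s$ with $r\in I$ and $s\in J$. We need $z$ with $P_I(x,z)$ and $P_J(z,y)$. If $d(x,y)\le r$, take $z=y$. If $d(x,y)\le s$, take $z=x$. Otherwise the extension property gives $z$ with $d(x,z)=r$ and $d(z,y)=s$.

Every element of $S$ is a distance, so $I\mapsto P_I$ is injective. Hence $\oplus$ is associative. It is also commutative and monotone, has identity $\{0\}$, and distributes over nonempty unions. The last property shows that $J:I$ is the greatest cut $K$ with $I\oplus K\subseteq J$. ∎

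Consequently $\widehat S$ is a countable residuated distance monoid.

**Lemma 2.2.** *Let $a_1,\dots,a_n\in U_S$, not necessarily distinct, and put $d_{ij}=d(a_i,a_j)$. Let each $I_i$ be a cut, and let each $J_i$ be a cut or empty. There is $x$ with $d(x,a_i)\in I_i\setminus J_i$ for all $i$ iff, for all $i,j$,*
$$d_{ij}\in I_i\oplus I_j\qquad\text{and}\qquad I_i\oplus{\downarrow}d_{ij}\not\subseteq J_j .$$

*Proof.* Necessity follows from the triangle inequality.

For sufficiency, put $K_j=\min_i(I_i\oplus{\downarrow}d_{ij})$. Then $J_j\subsetneq K_j\subseteq I_j$. Given $i$ and $j$, write $K_i=I_l\oplus{\downarrow}d_{li}$ and $K_j=I_m\oplus{\downarrow}d_{mj}$. We obtain
$$K_i\subseteq I_m\oplus{\downarrow}d_{mi}\subseteq K_j\oplus{\downarrow}d_{ij}\tag{1}$$
and
$$d_{ij}\in{\downarrow}d_{il}\oplus{\downarrow}d_{lm}\oplus{\downarrow}d_{mj}\subseteq K_i\oplus K_j.\tag{2}$$
By (2), we can choose $t_j\in K_j$ so large that:

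- $t_j\notin J_j$;
- $t_j\notin K_i$ whenever $K_i\subsetneq K_j$;
- $d_{ij}\le t_i+t_j$ for all $i,j$.

Now go through the distinct cuts $K$ among $K_1,\dots,K_n$, from largest to smallest. Give all indices $j$ with $K_j=K$ a common value $s_j\in K$. Choose it so large that, for each such $j$, we have $s_j\ge t_j$, and $s_i\le s_j+d_{ij}$ whenever $K_i\supsetneq K$. This is possible by (1).

If $K_i\subseteq K_j$, then $s_i\le s_j$ by construction. So $s_i\le s_j+d_{ij}$ and $d_{ij}\le s_i+s_j$ hold for all $i,j$. Since $s_j\in I_j\setminus J_j$, the extension property finishes the proof. ∎

**Proof of Theorem A.** Let $D$ be residuated. Consider the following axioms for binary relations $P_r$, $r\in D$.

**(M)** $P_0$ is equality, $P_\infty$ always holds, and each $P_r$ is symmetric. If $r\le s$ then $P_r\subseteq P_s$. For all $r,s$, we have $P_r\circ P_s\subseteq P_{r+s}$.

**(E)** Let $u_1,\dots,u_n\in D$, let $N\subseteq\{1,\dots,n\}$, and let $l_j\in D$ for $j\in N$. Then
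$$\exists x\Big(\bigwedge_iP_{u_i}(x,y_i)\wedge\bigwedge_{j\in N}\neg P_{l_j}(x,y_j)\Big)$$
is equivalent to
$$\bigwedge_{i,j}P_{u_i+u_j}(y_i,y_j)\ \wedge\bigwedge_{j\in N,\ u_i\le l_j}\neg P_{l_j:u_i}(y_i,y_j).$$

Modulo (M), every conjunction of literals involving $x$ is either trivially true or false, or has the form treated in (E), with repeated variables allowed. So these axioms eliminate quantifiers. As the language has no constants, they decide every sentence.

The structure $(U_S,(P_I)_{I\in\widehat S})$ satisfies (M) for $D=\widehat S$. It satisfies (E) by Lemma 2.2. Indeed, the second condition of that lemma is automatic unless $I_i\subseteq J_j$, and in that case it says $d_{ij}\notin J_j:I_i$.

Now let $D$ be any countable residuated distance monoid. The map $r\mapsto{\downarrow}r$ is an isomorphism from $D$ onto $\widehat D$. The previous paragraph, with $S=D$, shows that $U_D$ satisfies (M) and (E). So these axiomatize $T_D$, which therefore has quantifier elimination. It also follows that $(U_S,(P_I)_{I\in\widehat S})\equiv U_{\widehat S}$.

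Each $P_I$ with $I\in\widehat S$ is $\emptyset$-definable in $U_S$, by induction on the construction of $\widehat S$. For sums, use Lemma 2.1. For residuals, Lemma 2.2 gives
$$P_{J:I}(y,z)\iff\forall x\,\big(P_I(x,y)\to P_J(x,z)\big).$$
Conversely, suppose that $P_I$ is $\emptyset$-definable. By quantifier elimination, $I$ is a Boolean combination of members $I_1\subsetneq\dots\subsetneq I_k=S$ of $\widehat S$. Since $I$ is a cut, it is one of them. ∎

The last argument also shows that $T_S$ has quantifier elimination iff every member of $\widehat S$ is $S$ or some ${\downarrow}s$. So for the monoids of Fact 1.1, taking the hull merely adjoins a greatest element if there is none.

**Proof of Theorem B(1) and B(2).** By Theorem A, $T_{\widehat S}$ is a definitional expansion of $T_S$, and Fact 1.1 applies to it. The strict order property implies the finitary strong order property. So it remains to check that $\operatorname{arch}(\widehat S)=\operatorname{arch}(S)$.

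The inequality $\ge$ is clear. Suppose $\operatorname{arch}(S)=n<\omega$, and let $I_0\subseteq\dots\subseteq I_n$ be cuts. Any element of $I_0\oplus\dots\oplus I_n$ lies in ${\downarrow}s_0\oplus\dots\oplus{\downarrow}s_n$ for some $s_i\in I_i$. Replacing $s_i$ by $\max(s_0,\dots,s_i)$, we may assume $s_0\le\dots\le s_n$. The element then lies in ${\downarrow}s_1\oplus\dots\oplus{\downarrow}s_n$, hence in $I_1\oplus\dots\oplus I_n$. ∎

**Remark 2.3.** Suppose $R$ is a monoid with $\operatorname{arch}(R)=n<\omega$. Then $nr$ is idempotent for every $r\in R$. So an idempotent cut is determined by its intersection with $\operatorname{Id}(R)$. Hence $\operatorname{Id}(\widehat R)$ is well-ordered iff $\operatorname{Id}(R)$ is. Conant's criterion for supersimplicity therefore holds verbatim for all countable distance monoids.

**Examples 2.4.**

(a) Let $R=(\{0\}\times\mathbb N)\cup\{(m,n):m\ge2\}$, a submonoid of lexicographically ordered $\mathbb Z^2$. Its only idempotent is $0$. However,
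$${\downarrow}(3,0):{\downarrow}(2,0)=\{0\}\times\mathbb N$$
is a nonzero, non-maximal idempotent of $\widehat R$. By Theorem B(3), $T_R$ does not weakly eliminate imaginaries.

(b) Let $R=\{0<1<2<\dots<u<v\}$. Addition is $\max$, except that $u+u=v$. Then $\operatorname{arch}(R)=2$, and the non-maximal idempotents have order type $\omega$. The hull has exactly one new element, the idempotent ${\downarrow}u:{\downarrow}u=\mathbb N$. So the SU-rank of $T_R$ is $\omega+1$.

## 3. Distances in the monster model

By Theorem A, it suffices from now on to study $T_D$ for a countable residuated $D\neq\{0\}$. Let $\mathbb U$ be a monster model. This section recalls material from [C1] in the form we need.

Let $D^*$ be the set of nonempty final segments of $D$, ordered by reverse inclusion. The sum $\alpha+\beta$ is the final segment generated by $\{u+v:u\in\alpha,\ v\in\beta\}$. Identify $r\in D$ with $[r,\infty]$. Then $D^*$ is a distance monoid extending $D$. Its order is complete, and nonempty infima are unions.

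The following facts are immediate, and we use them freely. Here $r\in D$.

- $\alpha\le\beta$ iff every element of $D$ that is $\ge\beta$ is also $\ge\alpha$.
- For nonempty $X\subseteq D^*$, we have $\inf X\le r$ iff some member of $X$ is $\le r$.
- $\alpha+\beta\le r$ iff $u+v\le r$ for some $u,v\in D$ with $u\ge\alpha$ and $v\ge\beta$.
- Addition distributes over nonempty infima, and an infimum of idempotents is idempotent.

The formula $d(a,b)=\{r:P_r(a,b)\}$ defines a $D^*$-valued metric on $\mathbb U$. By quantifier elimination, the type of a tuple is determined by its distances.

**Lemma 3.1.** *If $X\subseteq Y$ are small $D^*$-pseudometric spaces, every distance-preserving map $X\to\mathbb U$ extends to $Y$.*

*Proof.* It suffices to add one point at a time. Let $f(a)$ be the required distance from the new point to $a$. By compactness, it suffices to satisfy finitely many conditions $d(x,a_i)\le u_i$ and $d(x,a_j)>l_j$, where $u_i,l_j\in D$, $f(a_i)\le u_i$ and $l_j<f(a_j)$.

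We check the quantifier-free side of (E). First, $d(a_i,a_j)\le f(a_i)+f(a_j)\le u_i+u_j$. Second, if $u_i\le l_j$ and $d(a_i,a_j)\le l_j:u_i$, then $f(a_j)\le u_i+(l_j:u_i)\le l_j$, a contradiction. ∎

In particular, $\mathbb U$ has *free amalgamation*. Given small sets $\emptyset\ne X\subseteq Y$ and a small tuple $c$, there is $c'\equiv_Xc$ with
$$d(y,c'_k)=\inf_{x\in X}\big(d(y,x)+d(x,c_k)\big)\qquad(y\in Y).$$
The triangle inequalities hold as they do for real metrics, because addition distributes over infima.

## 4. The matrix of an equivalence relation

Fix a small tuple $a=(a_i)_{i\in\Lambda}$ with $\Lambda\ne\emptyset$, and let $q=\operatorname{tp}(a)$. Fix a $\emptyset$-type-definable equivalence relation $E$ on the realizations of $q$, and let $e=a/E$. Every hyperimaginary has this form. It is *finitary* if $\Lambda$ is finite.

For $b,c\models q$, let $[b,c]$ be the matrix $(d(b_i,c_j))_{i,j\in\Lambda}$. It determines $\operatorname{tp}(b,c)$. Put $\delta=[a,a]$. Order matrices entrywise, write $p^\top$ for the transpose, and define
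$$(pp')(i,j)=\inf_k\big(p(i,k)+p'(k,j)\big).$$
This product is associative and monotone. The triangle inequality gives $[b,c']\le[b,c][c,c']$. It follows that every $p=[b,c]$ satisfies
$$\delta p=p=p\delta,\qquad \delta\le pp^\top .$$

Free amalgamation over $c$ gives the following.

$(\ast)$ *Let $b,c\models q$, and let $p'$ be the matrix of some pair of realizations of $q$. Then there is $c'\models q$ with $[c,c']=p'$ and $[b,c']=[b,c]\,p'$.*

Let $\Sigma=\{[b,c]: b,c\models q,\ E(b,c)\}$, and let $\Sigma^+=\{p\in\Sigma:p\ge\delta\}$. Note that $E(b,c)$ holds iff $[b,c]\in\Sigma$.

For $\varepsilon\in\operatorname{Id}(D)$, the relation $P_\varepsilon$ is a definable equivalence relation. We call its classes *balls*, and write $x/\varepsilon$ for the class of $x$.

**Proposition 4.1.** *$\Sigma^+$ has a greatest element $\rho=\rho_E$. It has the following properties.*

(a) *$\rho=\rho^\top=\rho\rho$.*

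(b) *If $b,c\models q$ and $[b,c]\le\rho$, then $E(b,c)$.*

(c) *If $\varepsilon\in\operatorname{Id}(D)$ and $\rho(k,k)\le\varepsilon$, then $a_k/\varepsilon$ has a finite orbit under $\operatorname{Aut}(\mathbb U/e)$.*

*Proof.* The set $\Sigma$ contains $\delta$ and is closed under transposition. By $(\ast)$, it is closed under products. For $p,p'\in\Sigma^+$ we have $pp'\ge p\delta=p$, and likewise $pp'\ge p'$. So $\Sigma^+$ is directed.

Let $\rho$ be the entrywise supremum of $\Sigma^+$. Consider $q(x)\cup q(y)\cup E(x,y)$, together with the conditions
$$d(x_i,y_j)\le r\quad(r\in D,\ r\ge\rho(i,j)),\qquad d(x_i,y_j)>r\quad(r\in D,\ r<\rho(i,j)).$$
By directedness, this type is finitely satisfiable. Hence $\rho\in\Sigma^+$.

(a) Both $\rho^\top$ and $\rho\rho$ lie in $\Sigma^+$, and $\rho\rho\ge\rho$. Now use that $\rho$ is greatest.

(b) Let $p=[b,c]\le\rho$. Then
$$\rho=\delta\rho\le pp^\top\rho\le p\rho\rho=p\rho\le\rho\rho=\rho.$$
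So $p\rho=\rho$. By $(\ast)$, there is $c'$ with $[c,c']=[b,c']=\rho$. Both $b$ and $c$ are $E$-equivalent to $c'$.

(c) Suppose the orbit is infinite. Ramsey's theorem and compactness give an indiscernible sequence $(b^n)_{n<\omega}$ of pairwise $E$-equivalent realizations of $q$ with $d(b^0_k,b^1_k)>\varepsilon$. Put $p=[b^0,b^1]$. Since $pp^\top\in\Sigma^+$,
$$p\le[b^0,b^2][b^2,b^1]=pp^\top\le\rho.$$
Thus $p(k,k)\le\varepsilon$, a contradiction. ∎

**Proposition 4.2.** *Suppose $\Lambda$ is finite. Let $\alpha_k$ be the least idempotent of $D^*$ that is $\ge\rho(k,k)$.*

(a) *For $b,c\models q$, we have $[b,c]\le\rho$ iff $d(b_k,c_k)\le\alpha_k$ for all $k$.*

(b) *Suppose $E$ is the restriction of a $\emptyset$-definable relation. Then there are $\varepsilon_k\in\operatorname{Id}(D)$ with $\varepsilon_k\ge\rho(k,k)$ such that any $b,c\models q$ with $d(b_k,c_k)\le\varepsilon_k$ for all $k$ satisfy $E(b,c)$.*

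*Proof.* (a) The forward implication is clear. For the converse, fix $i,j$. Call a pair $(k,l)$ *admissible* if
$$\delta(i,k)+\rho(k,l)+\delta(l,j)\le\rho(i,j).$$
The pair $(i,j)$ is admissible. Choose an admissible pair $(k,l)$ with $\beta=\rho(k,l)$ least.

Since $\rho=\rho\rho$ and $\Lambda$ is finite, $\beta=\rho(k,m)+\rho(m,l)$ for some $m$. Since $\delta\le\rho$, both $(k,m)$ and $(m,l)$ are admissible. So both summands are $\ge\beta$, and $\beta$ is idempotent.

Now $\rho(k,k)\le\rho(k,l)+\rho(l,k)=\beta$, so $\alpha_k\le\beta$. Therefore
$$d(b_i,c_j)\le\delta(i,k)+\alpha_k+\delta(k,l)+\delta(l,j)\le\delta(i,k)+\beta+\delta(l,j)\le\rho(i,j).$$

(b) By (a), Proposition 4.1(b) and compactness, there are $r_k\in D$ with $r_k\ge\alpha_k$ such that, for $b,c\models q$,
$$d(b_k,c_k)\le r_k\text{ for all }k\ \Longrightarrow\ E(b,c).\tag{3}$$

Call $k$ *redundant* if some $l$ has $\alpha_l<\alpha_k$ and $\delta(k,l)\le\alpha_k$. In that case $d(b_l,c_l)\le\alpha_l$ implies $d(b_k,c_k)\le 3\alpha_k=\alpha_k$. By induction along the finitely many values $\alpha_k$, the conditions in (a) for the non-redundant indices imply all the others.

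It therefore suffices to show that $\alpha_k\in D$ for non-redundant $k$. We can then take $\varepsilon_k=\alpha_k$ for these indices, and $\varepsilon_k=\infty$ for the rest.

Suppose that $k$ is non-redundant and that $\alpha=\alpha_k\notin D$. Let $M=\{l:\delta(k,l)\le\alpha\}$. For $l\in M$ we have $\alpha\le\alpha_l\le r_l$, and hence $\alpha<r_l$. Since $\alpha$ is idempotent, $\delta\le\alpha$ on $M\times M$, while $\delta(l,m)>\alpha$ for $l\in M$ and $m\notin M$. Thus
$$\tau:=\min\big(\{r_l:l\in M\}\cup\{\delta(l,m):l\in M,\ m\notin M\}\big)>\alpha.$$

We claim that there is $c\models q$ with $c_m=a_m$ for $m\notin M$, and with $d(a_l,c_{l'})=\tau$ for all $l,l'\in M$. By Lemma 3.1, we need only check triangles containing some $a_l$ and $c_{l'}$ with $l,l'\in M$. There are two cases.

- The third vertex has its index in $M$. The sides are $\tau$, $\tau$ and a value at most $\alpha$.
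- The third vertex has index $m\notin M$. The sides are $\tau$, $\delta(l,m)$ and $\delta(l',m)$. The first is the smallest. Each of the other two is at most $\alpha$ plus the remaining one.

In both cases the triangle inequalities hold, which proves the claim.

By (3), $E(a,c)$ holds. Also $[a,c]\ge\delta$, so $[a,c]\le\rho$. This gives $\tau\le\rho(k,k)\le\alpha$, a contradiction. ∎

## 5. Imaginaries and thorn-forking

In this section, $\operatorname{acl}$ is computed in $\mathbb U^{\mathrm{eq}}$. Points are the balls of radius $0$. A ball of radius $\varepsilon$ contains points at distance exactly $\varepsilon$.

**Lemma 5.1.** *Let $Z$ be a small set of balls, and let $B\neq\mathbb U$ be a ball. Then $B\in\operatorname{acl}(Z)$ iff some member of $Z$ is a subset of $B$.*

*Proof.* Write $B=c/\varepsilon$. If a ball $B'$ is a subset of $B$, then $B$ is the unique $P_\varepsilon$-class containing $B'$. So $B$ is definable over $B'$.

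Conversely, suppose no member of $Z$ is a subset of $B$. We may assume $Z$ is finite. Choose a finite nonempty set $X\subseteq\mathbb U\setminus B$ that meets every member of $Z$. Repeated free amalgamation gives points $c_n\equiv_Xc$, for $n<\omega$, at pairwise distance $\min_{x\in X}2d(c,x)>\varepsilon$. So $B\notin\operatorname{acl}(X)$, and $\operatorname{acl}(X)\supseteq\operatorname{acl}(Z)$. ∎

**Proof of Theorem B(3).** Let $e=a/E$ be an imaginary, and take $\varepsilon_k$ as in Proposition 4.2(b). Then $e$ is definable over the balls $a_k/\varepsilon_k$. These balls are algebraic over $e$ by Proposition 4.1(c).

If $\operatorname{Id}(D)=\{0,\infty\}$, every ball is a point or $\mathbb U$. This gives weak elimination of imaginaries.

Otherwise, take a ball $B$ whose radius is strictly between $0$ and $\infty$. By Lemma 5.1, $\operatorname{acl}(B)$ contains no point, and $B\notin\operatorname{acl}(\emptyset)$. So weak elimination fails. ∎

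We use the following result of Adler [A1, Proposition 1.5 and Theorem 4.3]. If the lattice of algebraically closed sets of imaginaries is modular, then the theory is rosy. Moreover, $A$ is then thorn-independent from $B$ over $C$ iff $\operatorname{acl}(AC)\cap\operatorname{acl}(BC)=\operatorname{acl}(C)$.

**Proof of Theorem B(4).** For an algebraically closed set $X$, let $\mathcal B(X)$ be the set of balls belonging to $X$. By Theorem B(3), $X=\operatorname{acl}(\mathcal B(X))$, so $\mathcal B$ is injective. It preserves intersections. By Lemma 5.1,
$$\mathcal B(\operatorname{acl}(X\cup Y))=\mathcal B(X)\cup\mathcal B(Y).$$
So the lattice of algebraically closed sets is distributive, and Adler's result applies.

For a point $x$ and a small set $C$, put
$$N(x/C)=\{\varepsilon\in\operatorname{Id}(D):x/\varepsilon\notin\operatorname{acl}(C)\}.$$
This is an initial segment of $\operatorname{Id}(D)$, and $N(x/\emptyset)=\operatorname{Id}(D)\setminus\{\infty\}$.

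The balls in $\operatorname{acl}(x)$ are exactly the balls $x/\varepsilon$. So for $C\subseteq C'$, the type $\operatorname{tp}(x/C')$ thorn-forks over $C$ iff $N(x/C')\subsetneq N(x/C)$. If $\varepsilon\in N(x/C)$, Lemma 5.1 gives
$$N\big(x/(C\cup\{x/\varepsilon\})\big)=\{\varepsilon'\in\operatorname{Id}(D):\varepsilon'<\varepsilon\}.$$

If $\operatorname{Id}(D)$ is well-ordered, induction now shows that the thorn U-rank of $\operatorname{tp}(x/C)$ is the order type of $N(x/C)$. Otherwise, an infinite descending sequence of idempotents gives an infinite thorn-forking chain. ∎

## 6. Hyperimaginaries

A hyperimaginary $e$ is *eliminable* if $\operatorname{Aut}(\mathbb U/e)=\operatorname{Aut}(\mathbb U/Y)$ for some small set $Y$ of imaginaries. Keep the notation of §4, and put
$$\theta_k=\inf\{\varepsilon\in\operatorname{Id}(D):\varepsilon\ge\rho(k,k)\}.$$

**Proposition 6.1.** *The hyperimaginary $e=a/E$ is eliminable iff, for all $b,c\models q$,*
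$$d(b_k,c_k)\le\theta_k\text{ for all }k\ \Longrightarrow\ E(b,c).\tag{4}$$

*Proof.* Assume (4). Consider the balls $a_k/\varepsilon$ with $\varepsilon\in\operatorname{Id}(D)$ and $\varepsilon\ge\rho(k,k)$. By Proposition 4.1(c), every finite tuple of these balls has a finite orbit over $e$. Let $Y$ consist of the codes of these orbits. Every automorphism fixing $e$ fixes $Y$ pointwise.

Conversely, suppose $\sigma$ fixes $Y$ pointwise. On each finite tuple of these balls, $\sigma$ agrees with an automorphism fixing $e$. By compactness, there is $b\models q$ with $E(a,b)$ and $d(b_k,\sigma a_k)\le\theta_k$ for all $k$. By (4), $E(b,\sigma a)$ holds. So $\sigma$ fixes $e$, and $e$ is eliminable.

Now assume that $e$ is eliminable, with witness $Y$. By homogeneity, it suffices to prove (4) when $b=a$ and $c=\sigma a$ for an automorphism $\sigma$.

Let $y\in Y$. Since $y$ is definable over $a$, we have $y=f(a|_J)$ for some $\emptyset$-definable function $f$ and some finite nonempty $J\subseteq\Lambda$. Let $F$ be the equivalence relation $f(x)=f(x')$ on the realizations of $\operatorname{tp}(a|_J)$.

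Since $y$ is definable over $e$, any two $E$-equivalent tuples have $F$-equivalent restrictions. Hence $\rho|_{J\times J}\le\rho_F$. Apply Proposition 4.2(b) to $F$. The resulting idempotents satisfy $\varepsilon_k\ge\rho_F(k,k)\ge\rho(k,k)$, so $\varepsilon_k\ge\theta_k$.

Thus, if $d(a_k,\sigma a_k)\le\theta_k$ for all $k$, then $\sigma$ fixes $y$. This holds for every $y\in Y$, so $\sigma$ fixes $e$. ∎

**Proof of Theorem C(1).** Assume (H), and let $\Lambda$ be finite. Then $\theta_k=\alpha_k$ for all $k$. So (4) follows from Propositions 4.2(a) and 4.1(b).

Conversely, let $\alpha\in\operatorname{Id}(D^*)$. Let $E$ be the type-definable equivalence relation $d(x,y)\le\alpha$ on single points. Its matrix $\rho$ has the single entry $\alpha$. Every element of $D^*$ is a distance in $\mathbb U$. So (4) forces $\inf\{\varepsilon\in\operatorname{Id}(D):\varepsilon\ge\alpha\}=\alpha$. ∎

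**Proof of Theorem C(2).**

*Suppose there is no rigid subdivision.* Let $e=a/E$ be arbitrary, and let $b,c\models q$ satisfy $d(b_k,c_k)\le\theta_k$ for all $k$. By Propositions 6.1 and 4.1(b), it suffices to show $[b,c]\le\rho$. So fix $i,j$ and $r\in D$ with $\rho(i,j)\le r$. We must show $d(b_i,c_j)\le r$.

We construct indices $i_\eta,j_\eta$ and elements $r_\eta\in D$ with $\rho(i_\eta,j_\eta)\le r_\eta$. At the root, take $i,j,r$. Given the data at $\eta$, the equation $\rho=\rho\rho$ provides an index $k$ and elements $r_{\eta0},r_{\eta1}\in D$ with
$$\rho(i_\eta,k)\le r_{\eta0},\qquad\rho(k,j_\eta)\le r_{\eta1},\qquad r_{\eta0}+r_{\eta1}\le r_\eta.$$
Assign the pair $(i_\eta,k)$ to $\eta0$, and the pair $(k,j_\eta)$ to $\eta1$.

The resulting subdivision is not rigid. So there are $n$ and $\varepsilon\in\operatorname{Id}(D)$ with $\varepsilon\ge m_n$ and $s_n+\varepsilon\le r$.

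The pairs at level $n$ form a chain from $i$ to $j$. Let $k$ be an endpoint of a link labelled $m_n$. Then $\rho(k,k)\le2m_n\le\varepsilon$, so $d(b_k,c_k)\le\varepsilon$. Since $\delta\le\rho$, we also have $\delta(i,k)+\delta(k,j)\le s_n$. Hence
$$d(b_i,c_j)\le\delta(i,k)+\varepsilon+\delta(k,j)\le s_n+\varepsilon\le r.$$

*Suppose $(r_\eta)$ is a rigid subdivision.* Let $\Lambda$ be the set of dyadic rationals in $[0,1]$. Each $\eta$ determines a dyadic interval of length $2^{-|\eta|}$. Join the endpoints of this interval by an undirected edge of weight $r_\eta$. The weight of a walk is the sum of the weights of its edges.

Let $\pi(i,j)\in D^*$ be the infimum of the weights of the walks from $i$ to $j$ that have *at least one edge*. Put $\delta(i,j)=\pi(i,j)$ for $i\ne j$, and $\delta(i,i)=0$. Then $\delta$ is a pseudometric. Realize it by a tuple $a$, and let $q=\operatorname{tp}(a)$.

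Replacing an edge by its two halves does not increase the weight of a walk. Hence
$$\delta\le\pi=\pi^\top=\pi\pi.$$
It follows that
$$E(b,c)\iff[b,c]\le\pi$$
defines a type-definable equivalence relation on the realizations of $q$.

Two copies of $(\Lambda,\delta)$, with cross-distances $\pi$, form a pseudometric space, as one sees by concatenating walks. So $\pi\in\Sigma^+$, and therefore $\rho_E=\pi$.

Let
$$\theta=\inf\{\varepsilon\in\operatorname{Id}(D):\varepsilon\ge m_n\text{ for some }n\}.$$
If $\varepsilon\in\operatorname{Id}(D)$ and $\pi(k,k)\le\varepsilon$, then some walk with at least one edge has weight $\le\varepsilon$. So some $r_\eta$ is $\le\varepsilon$. Thus $\theta\le\theta_k$ for all $k$.

Two copies of $(\Lambda,\delta)$, with cross-distances $\delta(i,j)+\theta$, also form a pseudometric space. So there is $c\models q$ with $d(a_i,c_j)=\delta(i,j)+\theta$ for all $i,j$. In particular, $d(a_k,c_k)\le\theta_k$ for all $k$.

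If $a/E$ were eliminable, Proposition 6.1 would give $E(a,c)$. Then
$$\delta(0,1)+\theta\le\pi(0,1)\le r_\emptyset .$$
Since $r_\emptyset\in D$, there would be a walk from $0$ to $1$ of some weight $w$, an integer $n$, and an idempotent $\varepsilon\ge m_n$ of $D$ such that $w+\varepsilon\le r_\emptyset$.

Increase $n$ until it is at least the level of every edge of this walk. Subdivide all the edges of the walk down to level $n$. The resulting walk goes from $0$ to $1$ in a path graph, so it uses every edge of level $n$. Hence $s_n\le w$, and $s_n+\varepsilon\le r_\emptyset$. This contradicts rigidity. ∎

## 7. The counterexample and some consequences

**Proof of Theorem C(3).** Order the additive group $G=\mathbb Z[t]$ by declaring a polynomial positive if its lowest-degree nonzero coefficient is positive. Put $H_n=t^n\mathbb Z[t]$ for $n<\omega$, and $H_\omega=0$. These subgroups are convex. For $1\le n<\omega$, the quotient $G/H_n$ has least positive element $t^{n-1}+H_n$.

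For $g\in G$ and $n\le\omega$, put
$$\langle g\rangle_n=\{x\in G^{\ge0}:x+H_n\le g+H_n\}.$$
Let $R$ be the set of all nonempty $\langle g\rangle_n$. This is a countable set of cuts of $G^{\ge0}$. Each member has a representative $g\ge0$, and $\langle g\rangle_\omega={\downarrow}g$. We have
$$\langle g\rangle_n\oplus\langle h\rangle_m=\langle g+h\rangle_{\min(m,n)}.$$
So $R$ is a distance monoid with greatest element $\langle0\rangle_0$. Each $\varepsilon_n:=\langle0\rangle_n$ is idempotent.

*$R$ is residuated.* Suppose $\langle h\rangle_m\subseteq\langle g\rangle_n$, with $g,h\ge0$. The residual cut is
$$\{x\ge0:\langle h+x\rangle_m\subseteq\langle g\rangle_n\}.$$
If $m\ge n$, this is $\langle g-h\rangle_n$.

If $m<n$, the coset $g+H_m$ contains elements above all of $g+H_n$. So the inclusion holds iff $h+x+H_m<g+H_m$. It holds for $x=0$, which forces $m\ge1$. The residual is therefore $\langle g-h-t^{m-1}\rangle_m$.

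In both cases the residual belongs to $R$. By Theorem A, $T_R$ has quantifier elimination.

*$R$ satisfies (H).* Let $\alpha\in\operatorname{Id}(R^*)$, and suppose $\alpha\le r=\langle g\rangle_n$ with $g\ge0$. It suffices to find an idempotent of $R$ between $\alpha$ and $r$. If $g\in H_n$, then $r$ itself is idempotent.

Otherwise, the lowest term of $g$ is $ct^m$, with $c\ge1$ and $m<n$. Since $(c+1)\alpha=\alpha\le r$, there is $s\in R$ with $s\ge\alpha$ and $(c+1)s\le r$. Every $x\in s$ then satisfies
$$(c+1)x+H_{m+1}\le ct^m+H_{m+1}.$$
This forces $x\in H_{m+1}$. Hence $\alpha\le s\le\varepsilon_{m+1}\le r$.

*$R$ has a rigid subdivision.* Define
$$g_\emptyset=1,\qquad g_{\eta0}=t^{|\eta|+1},\qquad g_{\eta1}=g_\eta-t^{|\eta|+1}.$$
By induction, $g_\eta$ is positive and its lowest term has degree at most $|\eta|$. Put $r_\eta={\downarrow}g_\eta$. Then $s_n={\downarrow}1=r_\emptyset$ for all $n$. Any $\varepsilon\ge m_n$ contains a positive element of $G$, so $s_n\oplus\varepsilon>r_\emptyset$. ∎

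So $T_R$ has quantifier elimination, lacks the strict order property, and eliminates all finitary hyperimaginaries. It nevertheless has a non-eliminable hyperimaginary of countable length.

**Corollary 7.1.** *Let $D=\widehat S$.*

(a) *If $\operatorname{arch}(S)<\omega$, equivalently if $T_S$ is $\mathrm{NSOP}_n$ for some $n\ge3$, then $T_S$ eliminates hyperimaginaries.*

(b) *If $\operatorname{Id}(D)$ is well-ordered, then $T_S$ eliminates hyperimaginaries iff $D$ satisfies (H).*

(c) *No $L_{\omega_1,\omega}$-sentence in the language of ordered monoids characterizes the countable residuated $D$ for which $T_D$ eliminates hyperimaginaries.*

*Proof.* (a) Let $k=\operatorname{arch}(D)$. Given a subdivision, choose $n$ with $2^n\ge k$. The sum $s_n$ has at least $k$ summands, each $\ge m_n$. So $s_n+m_n=s_n$. The element $\varepsilon=km_n$ is idempotent, is $\ge m_n$, and satisfies $s_n+\varepsilon=s_n\le r_\emptyset$. So the subdivision is not rigid.

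(b) Necessity follows from Theorem C(1). Assume (H). Since $\operatorname{Id}(D)$ is well-ordered, every idempotent of $D^*$ lies in $D$.

Given a subdivision, $\alpha=\inf_nm_n$ is idempotent, because $2m_{n+1}\le m_n$. So $\alpha\in D$, and hence $\alpha=m_n$ for some $n$. As $\alpha$ is an idempotent summand of $s_n$, we get $s_n+\alpha=s_n\le r_\emptyset$. So the subdivision is not rigid.

(c) Let $L$ be a linear order on $\mathbb N$. Let $G_L$ be the group of finitely supported functions $L\to\mathbb Z$, ordered by the sign of the value at the greatest point of the support. The monoid $D_L=G_L^{\ge0}\cup\{\infty\}$ is residuated, and its only idempotents are $0$ and $\infty$.

A subdivision in $D_L$ is therefore rigid iff $r_\emptyset<\infty$ and every $r_\eta$ is positive. Such a subdivision exists iff $G_L$ has positive elements $g_n$ with $2g_{n+1}\le g_n$ for all $n$. In one direction take $g_n=m_n$, and in the other take $r_\eta=g_{|\eta|}$.

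An infinite descending sequence in $L$ gives such elements. If $L$ is well-ordered, there are none. Indeed, the greatest point of the support of $g_n$ would eventually be constant, and the positive integer value there would then at least halve at every step.

Thus $T_{D_L}$ eliminates hyperimaginaries iff $L$ is a well-order. The map $L\mapsto D_L$ is Borel, and an $L_{\omega_1,\omega}$-sentence defines a Borel class of countable structures. Since the set of well-orders on $\mathbb N$ is not Borel, no such sentence exists. ∎
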